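\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title[The number of equations defining a rank locus]{The number of equations defining ladder determinantal varieties, quiver loci and nilpotent orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the arithmetic rank of one-sided ladder determinantal varieties and matrix Schubert varieties, and of their symmetric and alternating analogues, when the corners are far apart compared with the ranks. We do the same for rank loci in the representation space of any quiver with relations, when the dimensions exceed an explicit linear function of the ranks. This includes varieties of complexes and nilpotent orbit closures. The upper bounds rest on a fibrewise form of Kronecker's theorem, and the lower bounds on \'etale cohomology.
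\end{abstract}

\maketitle

Let $K$ be an algebraically closed field, and let $L$ be a Young diagram with $m$ outer corners, filled with independent variables. Its $t\times t$ minors define the ladder determinantal variety
\[ X_t(L)=\{x\in K^L \mid \text{every $t\times t$ minor of $x$ contained in $L$ vanishes}\}. \]
The \emph{arithmetic rank} $\ara X$ of a closed subset $X$ of affine space is the least number of polynomials whose common zero set is $X$. We prove that if every edge of the staircase bounding $L$ has length at least $2t-1$, then
\begin{equation}\label{eq:main}
\ara X_t(L)=|L|-m(t^2-1).
\end{equation}
This is a special case of Theorems \ref{thm:generic} and \ref{thm:sym}, which allow minors of different sizes, nested rank conditions, and symmetric or alternating matrices. Theorem \ref{thm:quiver} is a parallel result for quivers. In the case of a single loop, we find that the closure of the conjugacy class of any nilpotent $n\times n$ matrix of rank $r$ has arithmetic rank $n^2-r(r+2)$ once $n\geq 4r+4$.

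These results address three questions.
\begin{enumerate}
\item How many equations are needed to impose several rank conditions on overlapping parts of a matrix?
\item How many are needed when conditions are also imposed on products of matrices?
\item Is the lower bound from \'etale cohomology sharp for such loci?
\end{enumerate}
In the ranges that we treat, the answer to (3) is yes. The answers to (1) and (2) depend only on the outermost rank conditions: conditions on inner submatrices, or on products, cost no additional equations.

A single rank condition is well understood. Bruns and Schw\"anzl \cite{BS} proved \eqref{eq:main} for a rectangle with sides at least $t$, using equations of Bruns \cite{Br} and an \'etale cohomological obstruction. Barile \cite{Ba} treated symmetric and alternating matrices; see also \cite{LSW}. More recently, the arithmetic rank has been found for the nullcones of the classical groups \cite{JPSW,BMM}, among them the variety of pairs of matrices with product zero, and for certain residual intersections \cite{BMMP,BPW}. To our knowledge, no general formula was available for ladders with several corners \cite{GM}, for matrix Schubert varieties \cite{Fu}, for varieties of complexes of arbitrary length \cite{DS}, or for nilpotent orbit closures.

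The proofs have two steps. We first show that a closed set lying over a base of dimension $d$, all of whose fibres are defined by $s$ equations, is defined by $s+d$ equations. This extends the theorem of Eisenbud--Evans \cite{EE} and Storch \cite{St}, which is the case of a polynomial ring in one variable. Its proof adapts a determinant device used by Barile and Terai \cite{BT} for monomial ideals. We then fix the entries of our matrices in stages, until every fibre is a product of an affine space and ordinary determinantal varieties. Exactly one nonempty fibre has no affine factor, and it supplies the lower bound.

We do not determine the arithmetic rank outside the stated ranges. Some restriction is necessary for our formulas: for the $2$-minors of a $3\times3$ square with a corner removed, \eqref{eq:main} would give $2$, whereas the codimension is $3$. We do not claim that our thresholds are optimal.

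Section 1 contains the general upper and lower bounds. Section 2 applies them to matrices, and Section 3 to quivers. An appendix lists some numerical values.

\section{Preliminaries}

\subsection{Notation}
We write $[a]=\{1,\dots,a\}$, and
\[ \kappa(r)=r(r+2),\qquad \kappa'(r)=r(r+3)/2. \]
For an ideal $I$ of a Noetherian ring, $\ara I$ is the least number of elements generating an ideal with the same radical as $I$.

Let $F$ be an extension field of $K$. We call a closed set $Y\subseteq\A^n_F$ \emph{$k$-good} if its ideal has arithmetic rank at most $n-k$. This property is preserved by automorphisms of $\A^n_F$, by field extension, and by decreasing $k$. The product of a $k$-good set and a $k'$-good set is $(k+k')$-good. The whole space $\A^n$ is $n$-good, and its empty subset is $k$-good whenever $n>k$.

For a variety over $K$, $H^i_c$ denotes compactly supported \'etale cohomology with coefficients in $\mathbb{Z}/\ell$, where $\ell$ is a prime invertible in $K$. Whenever symmetric matrices occur, we assume that $\operatorname{char}K\ne2$ and take $\ell=2$. The standard facts that we use are in \cite{Mi}.

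\subsection{Defining a closed set fibre by fibre}
The determinant in the next proof is modelled on \cite[Theorem 1, Case 1]{BT}.

\begin{lemma}\label{lem:glue}
Let $I$ be an ideal of a Noetherian ring $R$, and let $z\in R$. If $\ara I(R/zR)\le s$ and $\ara IR_z\le s$, then $\ara I\le s+1$.
\end{lemma}
\begin{proof}
After taking powers, lifting and clearing denominators, we have $f_1,\dots,f_s\in I$ which define $V(I)$ on $V(z)$, and $g_1,\dots,g_s\in I$ which define it off $V(z)$. Some power of $IR_z$ lies in $(g_1,\dots,g_s)R_z$. Replacing the $f_i$ by powers, we may therefore write
\[ f_i=\sum_j c_{ij}g_j \quad\text{in } R_z,\qquad c_{ij}\in IR_z. \]
Let $C=(c_{ij})$. The element $\det(1+C/z)-1$ lies in $IR_z$, so its product with a large power of $z$ is the image of some $h_0\in zI$. Put $h_i=f_i+zg_i$ for $1\le i\le s$. Then $h_0,\dots,h_s\in I$.

Consider a point where all of these vanish. If $z$ vanishes there, so do the $f_i$, and the point lies in $V(I)$. Otherwise $\det(1+C/z)=1$ at the point. Since $(h_1,\dots,h_s)^T=z(1+C/z)(g_1,\dots,g_s)^T$, the $g_i$ vanish there, and again the point lies in $V(I)$.
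\end{proof}

\begin{theorem}\label{thm:fibre}
Let $A$ be a Noetherian ring of dimension $d$, let $R$ be a Noetherian $A$-algebra, and let $I\subseteq R$ be an ideal. Suppose that $\ara I(R\otimes_AF)\le s$ for the residue field $F$ of every prime of $A$. Then $\ara I\le s+d$.
\end{theorem}
\begin{proof}
We may assume that $A$ is reduced, and we induct on $d$. The total ring of fractions of $A$ is a finite product of fields, so over this ring $I$ is generated up to radical by $s$ elements. As $I$ is finitely generated, $\ara IR_z\le s$ for some nonzerodivisor $z\in A$. If $z$ is a unit, as it is when $d=0$, we are done. Otherwise $\dim A/zA\le d-1$, and so $\ara I(R/zR)\le s+d-1$ by induction. Now apply Lemma \ref{lem:glue} with $s+d-1$ in place of $s$.
\end{proof}

\subsection{Lower bounds}
The first part of the next statement is the obstruction used in \cite{BS}.

\begin{prop}\label{prop:lower}
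Let $Y\subseteq\A^n_K$ be $k$-good.
\begin{enumerate}
\item $H^i_c(Y)=0$ for $i<k$. If $H^k_c(Y)\ne0$, then $\ara Y=n-k$.
\item If $f\ge1$ and $k'\le f+k$, then $\A^f\times Y$ is $k'$-good and $H^{k'}_c(\A^f\times Y)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
The complement $U$ of $Y$ is a union of $n-k$ affine open sets. Artin vanishing and the Mayer--Vietoris sequence give $H^i(U)=0$ for $i\ge 2n-k$. By Poincar\'e duality, $H^i_c(U)=0$ for $i\le k$. The exact sequence of $Y\subseteq\A^n$ gives the vanishing in (1). Applied to $k+1$, it shows that $Y$ cannot be $(k+1)$-good when $H^k_c(Y)\ne0$. For (2), note that $H^{k'}_c(\A^f\times Y)\cong H^{k'-2f}_c(Y)$ and $k'-2f<k$.
\end{proof}

\begin{prop}\label{prop:fibres}
Let $\pi:\A^n_F\to\A^d_F$ be an affine-linear surjection, and let $Y\subseteq\A^n_F$ be closed. Suppose that the fibre $Y_q\subseteq\A^{n-d}_{F(q)}$ is $k$-good for every point $q$ of the scheme $\A^d_F$.
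\begin{enumerate}
\item $Y$ is $k$-good.
\item If $F=K$, and $H^k_c(Y_q)=0$ for all closed points $q$ other than a given closed point $q_0$, then $H^k_c(Y)\cong H^k_c(Y_{q_0})$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is Theorem \ref{thm:fibre} with $s=n-d-k$. For (2), base change and Proposition \ref{prop:lower} show that $R^i(\pi|_Y)_!\,\mathbb{Z}/\ell$ is zero for $i<k$, and is supported at $q_0$ for $i=k$. The Leray spectral sequence gives the claim.
\end{proof}

\subsection{A single rank condition}
Let $M$ be one of the following: the space of $h\times w$ matrices, with $h,w>r$; the space of symmetric matrices of size greater than $r$; or the space of alternating matrices of size at least $r+2$, with $r$ even. Let $D_r\subset M$ be the locus of rank at most $r$. Put $k=\kappa(r)$ in the first case and $k=\kappa'(r)$ in the other two.

\begin{prop}[\cite{Br,BS,Ba}]\label{prop:single}
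$D_r$ is $k$-good, and $H^k_c(D_r)\ne0$.
\end{prop}
\begin{proof}
We quote the upper bound $\ara D_r\le\dim M-k$ from these references, and recall the cohomology computation.

Let $Y_\rho$ be the variety of invertible $\rho\times\rho$ matrices of the given type, and let $t$ be the least possible rank above $r$. Then $\dim Y_t=k+1$. The matrices of rank $\rho$ form a Zariski locally trivial bundle with fibre $Y_\rho$ over a Grassmannian, or over a product of two Grassmannians. Since $Y_\rho$ is smooth and affine, $H^i_c(Y_\rho)=0$ for $i<\dim Y_\rho$, and this dimension is at least $k+3$ when $\rho>t$. Hence
\[ H^k_c(D_r)\cong H^{k+1}_c(M\setminus D_r)\cong H^{k+1}_c(Y_t). \]

To see that $H_c^{\dim Y_t}(Y_t)\ne0$, project to the first column. In the generic case, $Y_t$ is a Zariski bundle over $\A^t\setminus0$ with fibre $\A^{t-1}\times Y_{t-1}$. In the alternating case, it is one over $\A^{t-1}\setminus0$ with fibre $\A^{t-2}\times Y_{t-2}$. The first nonzero group $H^i_c$ of a punctured affine space is in degree $1$, so the claim follows by induction.

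In the symmetric case, the closed part $x_{11}=0$ is a bundle over $\A^{t-1}\setminus0$ with fibre $\A^{t-1}\times Y_{t-2}$. Its cohomology therefore begins in degree $\dim Y_t$. The open part is $\mathbb{G}_m\times\A^{t-1}\times Y_{t-1}$, which has none below degree $\dim Y_t+t-1$. This gives the inductive step for $t\ge3$, and $t=1$ is clear. Finally, $H^3_c(Y_2)$ is $H^2_c$ of a punctured quadric cone. The latter is a $\mathbb{G}_m$-bundle of degree $\pm2$ over $\mathbb{P}^1$, so this group is nonzero for $\ell=2$.
\end{proof}

\section{Matrices with Northwest Rank Conditions}
A \emph{system} is a finite family $\cE$ of rectangles $R=[a]\times[b]$, each with an integer $r_R\ge0$. Let $L$ be the union of the rectangles, and set
\[ X(\cE)=\{x\in K^L\mid \rank x_R\le r_R\text{ for all }R\in\cE\}. \]
Every matrix Schubert variety is the product of such a variety and an affine space \cite{Fu}, and the affine factor does not affect the arithmetic rank.

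Let $R_j=[a_j]\times[b_j]$, for $1\le j\le m$, be the maximal rectangles, with $a_1<\dots<a_m$, and let $r_j$ be their ranks. The \emph{hook} of a cell $e\in L$ consists of the cells of $L$ strictly to its right in its row and those strictly below it in its column. We denote its size by $h(e)$.

\begin{definition}
The system is \emph{wide} if there are rectangles of consecutive rows and columns $B_j\subseteq R_j$, called \emph{blocks}, with southeast cell $(a_j,b_j)$, such that:
\begin{enumerate}
\item[(W1)] $B_j$ has more than $r_j$ rows and more than $r_j$ columns, and meets no member of $\cE$ other than $R_j$;
\item[(W2)] every cell $e\in L$ outside the blocks satisfies
\[ h(e)\ge\sum_{j\,:\,e\in R_j}(2r_j+1). \]
\end{enumerate}
\end{definition}

By (W1), a cell of $L$ lying weakly southeast of a cell of $B_j$ is itself in $B_j$.

\subsection{Generic matrices}
\subsubsection{A Formula for the Arithmetic Rank}

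\begin{theorem}\label{thm:generic}
If $\cE$ is wide, then
\[ \ara X(\cE)=|L|-\sum_{j=1}^m r_j(r_j+2). \]
\end{theorem}
\begin{proof}
Put $k=\sum_j\kappa(r_j)$. Let $Z\subseteq L$ be a Young diagram disjoint from the blocks, and let $X_Z\subseteq K^{L\setminus Z}$ be the part of $X(\cE)$ where the entries in $Z$ vanish. Call a cell \emph{undecided} if it lies neither in $Z$ nor in a block. Assuming (W2) only for undecided cells, we show that
\begin{equation}\label{eq:claim}
X_Z\text{ is $k$-good and }H^k_c(X_Z)\ne0.
\end{equation}
The case $Z=\emptyset$ gives the theorem, by Proposition \ref{prop:lower}. We induct on the number of undecided cells, for all systems at once.

If there are none, then $X_Z=\prod_jD_{r_j}$, with one factor for each block. Here \eqref{eq:claim} follows from Proposition \ref{prop:single} and the K\"unneth formula.

Otherwise, choose an undecided cell $p=(u,v)$, the \emph{pivot}, such that all other cells weakly northwest of it lie in $Z$. Project $X_Z$ to the coordinate $x_{uv}$. The fibre over $0$ is $X_{Z\cup\{p\}}$, which satisfies \eqref{eq:claim} by induction. By Proposition \ref{prop:fibres}, it suffices to show that the fibre $x_{uv}=c$ is $k$-good for every nonzero $c$ in an extension field of $K$, and that it has $H^k_c=0$ when $c\in K$. This is clear for an empty fibre, since the blocks alone contain more than $k$ variables. So assume that the fibre is nonempty.

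Extend $x$ by zeros outside $L$. Let $\alpha$ be column $v$ and $\beta^T$ row $u$, and put $x'=x-\alpha\beta^T/c$. Row $u$ and column $v$ of $x'$ vanish. Since $\alpha_i=0$ for $i<u$ and $\beta_j=0$ for $j<v$, we have
\[ x=g_1(cE_{uv}+x')g_2^T \]
with $g_1,g_2$ lower unitriangular. Here $E_{uv}$ is a matrix unit, $g_1$ sends the $u$th basis vector to $\alpha/c$, $g_2$ sends the $v$th to $\beta/c$, and each fixes the other basis vectors. Thus $\rank x_R=1+\rank x'_R$ if $p\in R$, and $\rank x_R=\rank x'_R$ otherwise.

The entries of $x$ in the hook of $p$, together with the entries of $x'$ in $L\setminus Z$ outside row $u$ and column $v$, form a coordinate system on the hyperplane $x_{uv}=c$. Moreover, $x'$ vanishes on $Z$. In these coordinates the fibre is $\A^{h(p)}\times X'_{Z'}$. The primed system is obtained by deleting row $u$ and column $v$, and lowering $r_R$ by one for each $R$ containing $p$.

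We check the hypotheses for this system. If row $u$ or column $v$ meets $B_j$, then $p\in R_j$, since otherwise $p$ would lie east or south of a cell of $B_j$. So a side of $B_j$ can shrink only if $r_j$ drops, and (W1) persists.

Now let $e$ be a surviving undecided cell. It is not northwest of $p$, so the deletion removes at most one cell from its hook. Any cell so removed lies weakly southeast of both $e$ and $p$. A maximal rectangle containing that cell contains $e$ and $p$, so the right side of (W2) drops by at least $2$. Hence (W2) persists.

By induction, $X'_{Z'}$ is $k'$-good, where
\[ k'=k-\sum_{j\,:\,p\in R_j}(2r_j+1). \]
Condition (W2) at $p$ gives $h(p)\ge k-k'\ge1$. Proposition \ref{prop:lower}(2) completes the proof.
\end{proof}

\subsubsection{Examples}
Suppose that for each $j$, the square of side $2r_j+1$ with southeast cell $(a_j,b_j)$ lies in $R_j$ and meets no other member of $\cE$. Then $\cE$ is wide, with these squares as blocks. Indeed, (W2) is clear for a cell lying in just one maximal rectangle. A cell lying in $R_i,\dots,R_j$, with $i<j$, has at least $b_i-b_j\ge\sum_{l=i}^{j-1}(2r_l+1)$ cells to its right, and at least $a_j-a_{j-1}\ge2r_j+1$ cells below it. In particular, this proves \eqref{eq:main}.

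For mixed ladders, where every rectangle is maximal, larger blocks give a better range.

\begin{cor}
Let $\cE=\{R_1,\dots,R_m\}$. Put $h_j=a_j-a_{j-1}$ and $w_j=b_j-b_{j+1}$, where $a_0=b_{m+1}=0$. If $h_j,w_j>r_j$ for all $j$, and $w_j+h_{j+1}\ge2(r_j+r_{j+1}+1)$ for $j<m$, then $\ara X(\cE)=|L|-\sum_jr_j(r_j+2)$.
\end{cor}
\begin{proof}
Let $B_j$ be the $h_j\times w_j$ rectangle of cells lying only in $R_j$. Any other cell lies in $R_i,\dots,R_j$ for some $i<j$, and its hook has at least $\sum_{l=i}^{j-1}(w_l+h_{l+1})$ cells. This gives (W2).
\end{proof}

\subsection{Symmetric and alternating matrices}
\subsubsection{A Formula for the Arithmetic Rank}
Suppose that $\cE$ is wide, and that its rectangles, ranks and blocks are stable under transposition. Let $X$ be the locus of symmetric, or of alternating, matrices in $X(\cE)$. We regard it as a subset of the space of all such arrays on $L$, whose dimension we call $N$.

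At most one maximal rectangle is a square. In the alternating case, we require that its rank $r_j$ be even and that its block have side at least $r_j+2$. In that case we also require the inequality (W2) to be strict for off-diagonal cells.

\begin{theorem}\label{thm:sym}
Under these hypotheses, $\ara X=N-k$, where
\[ k=\sum_{a_j>b_j}r_j(r_j+2)+\sum_{a_j=b_j}\frac{r_j(r_j+3)}2. \]
\end{theorem}
\begin{proof}
We prove \eqref{eq:claim} by the same induction, with $Z$ symmetric. If no cell is undecided, $X_Z$ is a product of varieties from Proposition \ref{prop:single}: a generic one for each transposed pair of blocks, and a symmetric or alternating one for the diagonal block, if there is one. Otherwise choose the pivot $p=(u,v)$ as before, with $u\ge v$. In the alternating case a diagonal pivot carries no variable, and we simply add it to $Z$. It remains to describe a nonempty fibre $x_{uv}=c\ne0$.

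\emph{Case 1: $u>v$.} Write $x^T=\varepsilon x$. Let $\alpha$ be column $v$ and $\beta^T$ row $u$. In the symmetric case, replace $\beta$ by $\beta-x_{uu}\alpha/(2c)$. Then
\[ x'=x-(\alpha\beta^T+\varepsilon\beta\alpha^T)/c \]
vanishes in rows and columns $u$ and $v$, and
\[ x=g(cE_{uv}+\varepsilon cE_{vu}+x')g^T. \]
Here $g$ is the lower unitriangular matrix which sends the $u$th and $v$th basis vectors to $\alpha/c$ and $\beta/c$ and fixes the others.

As before, the fibre is $\A^f\times X'_{Z'}$, where $f$ is the number of variables in the hook of $p$. Now both indices $u$ and $v$ are deleted, and $r_R$ is lowered by the number of the cells $(u,v),(v,u)$ lying in $R$. We have $f=h(p)$ in the symmetric case and $f\ge h(p)-1$ in the alternating case, so in both cases $f\ge\sum_{p\in R_j}(2r_j+1)$. Since
\[ \kappa(r)-\kappa(r-i)\le i(2r+1)\quad(i=0,1,2),\qquad \kappa'(r)-\kappa'(r-2)=2r+1, \]
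the number $k'$ of the new system satisfies $f\ge k-k'\ge1$.

\emph{Case 2: $u=v$.} Here $x$ is symmetric, and we put $x'=x-\alpha\alpha^T/c$. The fibre is $\A^f\times X'_{Z'}$ with $f=h(p)/2$, where the index $u$ is deleted and $r_R$ is lowered by one when $p\in R$. Each transposed pair of maximal rectangles containing $p$ contributes $2r_j+1$ to $k-k'$, and twice that to the right side of (W2). A maximal square containing $p$ contributes $r_j+1$ and $2r_j+1$ respectively. As $h(p)$ is even, we again obtain $f\ge k-k'\ge1$.

In both cases the hypotheses pass to the new system, by the argument in the proof of Theorem \ref{thm:generic} applied to each pivot cell. That argument also preserves the extra requirements of the alternating case, where the rank of a square drops by $0$ or $2$. We conclude by Propositions \ref{prop:lower} and \ref{prop:fibres}.
\end{proof}

\subsubsection{Example}
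Require the northwest $8\times3$ submatrix of an alternating matrix to have rank at most $2$. Taking its last five rows as a block, we get $N=18$ and $\ara X=10$. This variety is the generic $5$-residual intersection of the ideal generated by three variables, and the value agrees with \cite{BMMP}.

\section{Rank Loci in Representation Spaces of Quivers}

\subsection{Generalities}
Fix a finite quiver with at least one arrow. Loops and multiple arrows are allowed. An arrow $a$ has source $s(a)$ and target $t(a)$. Given spaces $V_v$ of dimension $d_v$, a representation is a tuple of maps $x_a:V_{s(a)}\to V_{t(a)}$. For a path $p$, we write $x_p$ for the composite along $p$.

Choose integers $r_a\ge0$ and finitely many paths $p$ of length at least two. Let $Y\subseteq\prod_p\Hom(V_{s(p)},V_{t(p)})$ be any closed set which contains $0$ and is stable under $\prod_vGL(V_v)$. For instance, $Y$ may impose relations, or bound the ranks of composites. Set
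\[ X=\{x\mid \rank x_a\le r_a\text{ for all }a,\ (x_p)_p\in Y\}, \]
and define
\[ c_v=\sum_{t(a)=v}(2r_a+1),\qquad e_v=\sum_{s(a)=v}c_{t(a)}. \]

\begin{theorem}\label{thm:quiver}
Suppose that $d_v\ge c_v+e_v+\sum_{s(a)=v}r_a+\sum_{t(a)=v}r_a$ for every vertex $v$. Then
\[ \ara X=\sum_a\bigl(d_{s(a)}d_{t(a)}-r_a(r_a+2)\bigr). \]
\end{theorem}
\begin{proof}
Let $k=\sum_a\kappa(r_a)$. Choose subspaces $I_v\subseteq V_v$ of dimension $c_v+\sum_{s(a)=v}r_a$. We pass four times to a fibre of an affine-linear map, over an arbitrary point of its image, extending the ground field as needed. Each ambient fibre will have dimension greater than $k$, so empty fibres of $X$ are $k$-good. We follow only the nonempty ones.

\emph{Step 1.} Fix the restrictions $x_a|_{I_{s(a)}}$. They determine the subspaces
\[ I'_v=I_v\cap\bigcap_{s(a)=v}\ker x_a,\qquad W_v=I_v+\sum_{t(a)=v}x_a(I_{s(a)}). \]

\emph{Step 2.} Fix the maps $x_a$ modulo $W_{t(a)}$. They determine
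\[ W'_v=I_v+\sum_{t(a)=v}\im x_a. \]
Thus $I'\subseteq I\subseteq W\subseteq W'$. On the whole ambient fibre, each $x_a$ kills $I'$ and has image in $W'$. Since the fibre of $X$ is nonempty, the rank conditions give
\begin{equation}\label{eq:hw}
h_v:=\dim I'_v\ge c_v,\qquad w_v:=\dim V_v/W'_v\ge e_v.
\end{equation}

\emph{Step 3.} Fix the induced maps $m_a:W'_{s(a)}\to V_{t(a)}/I'_{t(a)}$, and let $E$ be the resulting ambient fibre. After choosing complements, write
\[ x_a=\begin{pmatrix}m_a&Q_a\\P_a&y_a\end{pmatrix}, \]
with rows indexed by $V/I'$ and $I'$, and columns by $W'$ and $V/W'$. Then $E$ is the product of an affine space $\cP$ of tuples $(P_a)$, an affine space $\cQ$ of tuples $(Q_a)$, and the space of all tuples $(y_a)$. By \eqref{eq:hw}, each $y_a$ has at least $2r_a+1$ rows and columns, so the last factor has dimension greater than $k$. The ambient fibres in Steps 1 and 2 are large enough for the same reason, since they contain a translate of $\bigoplus_a\Hom(V_{s(a)}/I_{s(a)},I_{t(a)})$.

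We now split off an affine factor. Let $\varphi_v:V_v\to I'_v$ be maps killing $I'_v$ and all $x_a(I_{s(a)})$ with $t(a)=v$. Conjugation by $1+\varphi$ sends $x_a$ to $x_a+\varphi_{t(a)}x_a$. It preserves $E$ and $X$, fixes $Q$, and translates $P$ by $(\varphi_{t(a)}m_a)_a$. These translations form a space of dimension $\sum_vh_v\alpha_v$, where
\[ \alpha_v=\dim\sum_{t(a)=v}\im m_a-\dim\sum_{t(a)=v}m_a(I_{s(a)}). \]

Similarly, let $\psi_v:V_v\to I_v$ be maps killing $W'_v$. Conjugation by $1-\psi$ sends $x_a$ to $x_a+x_a\psi_{s(a)}$. It preserves $E$ and $X$, fixes $P$, and translates $Q$ by $(m_a\psi_{s(a)})_a$. These translations form a space of dimension $\sum_vw_v\beta_v$, where $\beta_v$ is the rank of the map $(m_a)_{s(a)=v}$ on $I_v$.

Choose linear spaces $\Phi$ and $\Psi$ of such maps which are carried isomorphically onto the two spaces of translations. Choose complementary affine subspaces $\cP_0\subseteq\cP$ and $\cQ_0\subseteq\cQ$, and let $E_0$ be the part of $E$ over $\cP_0\times\cQ_0$. The two conjugations give an isomorphism $\Phi\times\Psi\times E_0\to E$, which identifies $\Phi\times\Psi\times(X\cap E_0)$ with $X\cap E$.

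Let $\mu_a=\rank m_a$. Then $\mu_a\le\alpha_{t(a)}+\sum_{t(b)=t(a)}\beta_{s(b)}$. By \eqref{eq:hw},
\begin{equation}\label{eq:group}
\dim(\Phi\times\Psi)\ge\sum_v(c_v\alpha_v+e_v\beta_v)\ge\sum_a(2r_a+1)\mu_a\ge k-\sum_a\kappa(r_a-\mu_a).
\end{equation}

\emph{Step 4.} Fix $(P,Q)\in\cP_0\times\cQ_0$. The map $y_a$ kills $W'$ and has image in $I'$, so it has no effect on any composite of length at least two. The condition involving $Y$ is therefore constant on this fibre, and only the separate conditions $\rank x_a\le r_a$ remain.

Consider one arrow, and drop the subscript. Let $y$ have size $h\times w$, and put
\[ \gamma=\rank\begin{pmatrix}m&Q\end{pmatrix}-\mu,\qquad \eta=\rank\begin{pmatrix}m\\P\end{pmatrix}-\mu,\qquad r'=r-\mu-\gamma-\eta. \]
Row and column operations show that $\rank x=\mu+\gamma+\eta+\rank y'$, where $y'$ is an $(h-\eta)\times(w-\gamma)$ submatrix of $y$ after an affine change of coordinates. So the condition on $y$ defines
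\[ \A^{h\gamma+w\eta-\gamma\eta}\times D_{r'}, \]
and both sides of $y'$ exceed $r'$. Put $\sigma=\gamma+\eta$. Since $h,w\ge2r+1$ and $\gamma\eta\le\sigma(\sigma-1)$,
\begin{equation}\label{eq:block}
h\gamma+w\eta-\gamma\eta\ge\sigma(2r+2-\sigma)\ge\kappa(r-\mu)-\kappa(r').
\end{equation}

By \eqref{eq:group} and \eqref{eq:block}, every nonempty final fibre, including its factor $\Phi\times\Psi$, has the form
\begin{equation}\label{eq:final}
\A^f\times\prod_aD_{r'_a},\qquad f+\sum_a\kappa(r'_a)\ge k.
\end{equation}
It is $k$-good by Proposition \ref{prop:single}. Applying Proposition \ref{prop:fibres}(1) four times shows that $X$ is $k$-good.

For the lower bound, consider fibres over closed points. If $f\ge1$, then \eqref{eq:final} has $H^k_c=0$ by Proposition \ref{prop:lower}(2). If $f=0$, then $r'_a=r_a$ for all $a$, so all $m_a$, $P_a$ and $Q_a$ vanish. This happens only when the data fixed in Steps 1 and 2 are zero. In that case $I'=I=W=W'$, and Steps 3 and 4 fix nothing further. All composites of length at least two vanish, and $0\in Y$, so the fibre is $\prod_aD_{r_a}$. It has $H^k_c\ne0$ by Proposition \ref{prop:single}. Proposition \ref{prop:fibres}(2) now gives $H^k_c(X)\ne0$, and Proposition \ref{prop:lower}(1) completes the proof.
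\end{proof}

\subsection{Examples}
For the quiver $V_0\to V_1\to\dots\to V_n$, the theorem specializes as follows. Put $r_0=r_{n+1}=0$.

\begin{cor}
Suppose that $d_i\ge3(r_i+r_{i+1})+2$ for $0\le i\le n$. Then the variety of complexes $(x_1,\dots,x_n)$ with $\rank x_i\le r_i$ has arithmetic rank
\[ \sum_{i=1}^n\bigl(d_{i-1}d_i-r_i(r_i+2)\bigr). \]
The same holds if the equations $x_{i+1}x_i=0$ are replaced by arbitrary upper bounds on the ranks of the composites.
\end{cor}

For two loops, we find that the variety of pairs of commuting $n\times n$ matrices, each of rank at most $r$, has arithmetic rank $2n^2-2r(r+2)$ when $n\ge16r+6$. For one loop the theorem requires $n\ge6r+2$, but its proof gives more.

\begin{cor}
Let $X\subseteq K^{n\times n}$ be the closure of the conjugacy class of a nilpotent matrix $x_0$ of rank $r$. If $n\ge4r+4$, then $\ara X=n^2-r(r+2)$.
\end{cor}
\begin{proof}
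By the classical description of these closures \cite{Ge}, $X$ is defined by $\rank x^i\le\rank x_0^i$ for $1\le i\le n$. Follow the proof of Theorem \ref{thm:quiver} with $\dim I=2r+2$. Only the estimates change.

Now $h,w\ge r+2$, so the ambient fibres still have dimension greater than $k$, and the sides of $y'$ still exceed $r'$. In a nonempty final fibre, put $\rho=\mu+\gamma+\eta$ and $c=2r+2-\rho$. The restriction of $x$ to $I$ has rank at most $\mu+\eta$, and $x$ modulo $I$ has rank at most $\mu+\gamma$. Hence $h\ge c+\gamma$ and $w\ge c+\eta$. As $\mu=\alpha+\beta$,
\[ f=h\alpha+w\beta+h\gamma+w\eta-\gamma\eta\ge c\rho+\gamma^2+\eta^2-\gamma\eta\ge c\rho=\kappa(r)-\kappa(r'). \]
This is the inequality in \eqref{eq:final}, and the rest of the proof is unchanged.
\end{proof}

For each $r$, this determines the arithmetic rank of all but finitely many closures of nilpotent conjugacy classes of rank $r$.

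\appendix
\section*{Appendix: A Table of Values}

\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
Locus & Variables & Codim. & $\ara$\\ \hline
$2$-minors of $([2]\times[5])\cup([5]\times[2])$ & 16 & 7 & 10\\ \hline
$3$-minors of $([3]\times[8])\cup([8]\times[3])$ & 39 & 11 & 23\\ \hline
$7\times7$, rank $\le2$, northwest $2\times2$ singular & 49 & 26 & 41\\ \hline
Symmetric, northwest $6\times3$ of rank $\le1$ & 15 & 9 & 12\\ \hline
Alternating, northwest $8\times3$ of rank $\le2$ & 18 & 5 & 10\\ \hline
Complexes $K^4\to K^8\to K^4$, ranks $\le1$ & 64 & 43 & 58\\ \hline
Orbit closure of Jordan type $(2,2,1^8)$ & 144 & 104 & 136\\ \hline
Orbit closure of Jordan type $(3,1^9)$ & 144 & 102 & 136\\ \hline
\end{tabular}
\end{center}

\end{document}
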